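\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tp}{{\sf T}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\defi}[1]{\textit{#1}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\diag}{diag}

\title{An elementary bound for obtuse almost-equiangular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let~$\alpha(n,t)$ be the largest number of unit vectors in~$\R^n$ such that every three of them include two with inner product~$t$. Bachoc, Bekker, Moustrou, and Oliveira bounded~$\alpha(n,t)$ for~$t \leq 0$ by a computer-verified solution of a semidefinite program. We prove their theorem by hand, using one orthogonal projection per point and the Cauchy--Schwarz inequality.

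The same argument shows that~$\alpha(n,t) \leq 2(n+1)$, with equality only if~$t=-1/n$. It also gives a better dimension-free bound, which is attained at~$t=-1/3$ and at~$t=-1/15$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}

Let~$n \geq 2$ and~$t \in [-1,1)$. A subset of the unit sphere~$S^{n-1} \subseteq \R^n$ is \defi{$t$-almost-equiangular} if any three of its points include two, say~$x$ and~$y$, with~$x \cdot y = t$. Such a set is called \defi{obtuse} when~$t \leq 0$ and \defi{almost-orthogonal} when~$t=0$. Write~$\alpha(n,t)$ for the largest size of a $t$-almost-equiangular subset of~$S^{n-1}$.

Answering a question of Erdős, Rosenfeld~\cite{Rosenfeld} proved with eigenvalues that $\alpha(n,0)=2n$. Other proofs are due to Pudlák~\cite{Pudlak}, Deaett~\cite{Deaett}, and Bilyk et al.~\cite{Bilyk}. Bezdek and Lángi~\cite{BezdekLangi} showed that~$\alpha(n,t) \leq 2(n+1)$ for~$t \leq 0$, a bound that two disjoint regular simplices attain at~$t=-1/n$. Polyanskii~\cite{Polyanskii} deduced this bound from Rosenfeld's by lifting the set to~$S^n$.

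Bachoc, Bekker, Moustrou, and Oliveira~\cite{BBMO} found a finer bound, which depends on~$t$; see also Bekker~\cite{Bekker}. The purpose of this note is to give a short, self-contained proof of it.


\subsection{Upper bounds through projections}

The result in question is the following. Its last expression is read as~$+\infty$ when~$t=0$.

\begin{theorem}[{\cite[Theorem~1.1]{BBMO}}]%
\label{thm:main}
Let~$n \geq 3$ and~$t \in [-1,0]$. Set
\[
  p \coloneqq \frac{8n^2t^4(2n-1) - 9n^2t^3(n-1) + (2nt^2-3t+4)(7n+1)}{2(1-t)(1+7n-2n^2t^3(2n-1))}
\]
and~$f(n,t) \coloneqq p^2n(1-t)^2/(2(nt^2+1))$. Then
\[
  \alpha(n,t) \leq \floor{f(n,t)} \leq \floor{(16t-9)^2/(128t^2)}.
\]
\end{theorem}

The proof in~\cite{BBMO} sets up a 3-point semidefinite programming bound for hypergraphs on the sphere, parameterizes it by multivariate Gegenbauer polynomials, and exhibits a solution found by interpolation. Software is used to verify both the feasibility of this solution and the second inequality. Here all of this is replaced by the next theorem, whose proof in Section~\ref{sec:bound} takes a few lines, and by the elementary algebra of Section~\ref{sec:analytic}.

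\begin{theorem}%
\label{thm:weighted}
Let~$n \geq 2$ and~$t \in [-1,0]$, and set~$s \coloneqq -t/(1-t)$ and~$r \coloneqq 1-s$. For all~$a$, $b \geq 0$,
\begin{equation}%
\label{eq:weighted}
  \Bigl(as^2 + \frac{br^2}{n}\Bigr)\,\alpha(n,t) \leq \frac32(as+br) + \frac12\sqrt{a^2s+b^2r}.
\end{equation}
\end{theorem}

The weights~$(a,b)=(1,1)$ give
\begin{equation}%
\label{eq:equal}
  \alpha(n,t) \leq \frac{2n(1-t)^2}{1+nt^2} = 2(n+1) - \frac{2(1+nt)^2}{1+nt^2}.
\end{equation}
For~$t<0$, the weights~$(a,b)=(1,0)$ give
\begin{equation}%
\label{eq:free}
  \alpha(n,t) \leq \frac{3s+\sqrt{s}}{2s^2} \leq \frac{1+7s}{4s^2} = \frac{(16t-9)^2-49}{128t^2},
\end{equation}
which already improves the dimension-free bound of Theorem~\ref{thm:main}. A third choice of weights yields~$f(n,t)$.

The starting point of the proof is known. In an almost-orthogonal set, the vectors not orthogonal to a given vector~$z$, other than~$z$ itself, are orthonormal. Bessel's inequality and a trace estimate then give Rosenfeld's theorem; see Deaett~\cite{Deaett} and Balla, Letzter, and Sudakov~\cite[Section~2]{BLS}, who also work with the projections onto such orthonormal systems. The case~$a=b$ of Theorem~\ref{thm:weighted} is this argument applied to Polyanskii's lift. The step added here is to keep the whole projection of~$z$, and not only its component along~$z$, and to pair it with a copy of~$z$ in which the lifting coordinate has its own weight.


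\subsection{Sets attaining the bounds}

Inequality~\eqref{eq:equal} and its equality case recover two further results of~\cite{BBMO}. Recall that a finite set~$S \subseteq S^{n-1}$ is a \defi{spherical $2$-design} if~$\sum_{x \in S} x = 0$ and~$\sum_{x \in S} xx^\tp$ is a multiple of the identity.

\begin{theorem}[{see~\cite[Theorems~1.2 and~6.1]{BBMO}}]%
\label{thm:maximum}
Let~$n \geq 2$ and~$t \in [-1,0]$. A $t$-almost-equiangular set~$S \subseteq S^{n-1}$ has at most~$2(n+1)$ points. If it has exactly this many, then~$t=-1/n$ and~$S$ is a spherical $2$-design.
\end{theorem}

The first bound in~\eqref{eq:free} grows like~$|t|^{-3/2}/2$ as~$t \to 0$, whereas the dimension-free bound of Theorem~\ref{thm:main} has order~$t^{-2}$. The exponent~$3/2$ is not new. By lifting, it also follows from Konyagin's theorem~\cite{Konyagin} that a sum of~$N$ almost-orthogonal unit vectors has norm~$O(N^{2/3})$, an estimate that Alon~\cite{Alon} showed to be tight. The explicit form~\eqref{eq:free} is however precise enough to give exact values.

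\begin{theorem}%
\label{thm:exact}
If~$n \geq 5$, then~$\alpha(n,-1/3)=10$. If~$n \geq 35$, then~$\alpha(n,-1/15)=56$.
\end{theorem}

These two theorems are proved in Section~\ref{sec:sharp}; neither is needed for Theorem~\ref{thm:main}.


\section{Preliminaries}%
\label{sec:prelim}

Throughout,~$n \geq 2$ and~$t \in [-1,0]$. Write~$u \coloneqq -t \in [0,1]$, so that
\[
  s = \frac{u}{1+u},\qquad r = \frac{1}{1+u},\qquad\text{and}\qquad s = ur.
\]
Also put
\[
  \sigma \coloneqq s^2 + \frac{r^2}{n} = \frac{1+nu^2}{n(1+u)^2}.
\]

Number the coordinates of~$\R^{n+1}$ from~$0$ to~$n$. The \defi{lift} of~$x \in S^{n-1}$ is the unit vector~$\hat{x} \coloneqq (\sqrt{s}, \sqrt{r}\,x)$. Lifting is injective and~$\hat{x} \cdot \hat{y} = r(x \cdot y - t)$. Hence a $t$-almost-equiangular set~$S \subseteq S^{n-1}$ with~$N$ points lifts to an almost-orthogonal set~$Z \subseteq S^n$ with~$N$ points. Its \defi{frame operator} is the symmetric matrix
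\[
  F \coloneqq \sum_{z \in Z} zz^\tp,
\]
whose diagonal satisfies
\begin{equation}%
\label{eq:diagonal}
  F_{00} = sN\qquad\text{and}\qquad F_{11} + \cdots + F_{nn} = rN.
\end{equation}


\section{Upper bounds from the frame operator}%
\label{sec:bound}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
It suffices to bound the size~$N \geq 1$ of a finite $t$-almost-equiangular set. Let~$Z$ and~$F$ be as above and fix~$z \in Z$. The points of~$Z \setminus \{z\}$ that are not orthogonal to~$z$ are pairwise orthogonal. So, if~$\Pi$ is the orthogonal projection onto their span, then
\[
  Fz = \sum_{y \in Z} (y \cdot z)\,y = z + \Pi z = \tfrac32 z + \tfrac12(2\Pi - I)z.
\]
The reflection~$2\Pi - I$ preserves norms. With~$D \coloneqq \diag(a,b,\ldots,b)$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}%
\label{eq:upper}
  Dz \cdot Fz \leq \tfrac32\, Dz \cdot z + \tfrac12\|Dz\| = \tfrac32(as+br) + \tfrac12\sqrt{a^2s+b^2r}.
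\end{equation}
Summing over~$z$, discarding the off-diagonal entries of~$F$, and using~\eqref{eq:diagonal},
\begin{equation}%
\label{eq:lower}
  \sum_{z \in Z} Dz \cdot Fz = \trace(DF^2) \geq aF_{00}^2 + b\sum_{i=1}^n F_{ii}^2 \geq \Bigl(as^2 + \frac{br^2}{n}\Bigr)N^2.
\end{equation}
Compare~\eqref{eq:upper} with~\eqref{eq:lower} and divide by~$N$.
\end{proof}


\section{The analytic bound}%
\label{sec:analytic}

This section proves Theorem~\ref{thm:main}, in fact for all~$n \geq 2$. Put~$m \coloneqq nu \in [0,n]$. Then~$p = P/(2(1+u)Q)$ and~$f(n,t) = p^2/(2\sigma)$, where
\begin{align*}
  P &\coloneqq 8(2n-1)u^2m^2 + 9(n-1)um^2 + (7n+1)(2um+3u+4),\\
  Q &\coloneqq 7n+1+2(2n-1)um^2.
\end{align*}


\subsection{Choosing the weights}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first inequality]
Since~$4(1+u)Q - P = (7n+1)u(m-1)^2$,
\begin{equation}%
\label{eq:target}
  \sigma f(n,t) = \frac{p^2}{2} \geq 2p-2 = 2 - \frac{s(m-1)^2}{1+\kappa um^2},\qquad\text{where } \kappa \coloneqq \frac{2(2n-1)}{7n+1}.
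\end{equation}
So it is enough to bound~$\sigma\alpha(n,t)$ by the right-hand side.

Let~$\gamma \coloneqq 1-1/n$ and~$\lambda \coloneqq 1/(1+\gamma um^2)$, and take
\[
  a \coloneqq 1+\lambda(m-1)\qquad\text{and}\qquad b \coloneqq 1-\lambda um(m-1).
\]
Here~$a \geq 0$ because~$\lambda \leq 1$, and~$b \geq 0$ because~$m-1 \leq \gamma m$. From~$s=ur$ it follows that~$as^2+br^2/n = \sigma$. Applying~\eqref{eq:weighted} and the inequality~$\sqrt{X} \leq (1+X)/2$,
\[
\begin{split}
  \sigma\alpha(n,t) &\leq 2 + 2\bigl(s(a-1)+r(b-1)\bigr) + \tfrac14\bigl(s(a-1)^2+r(b-1)^2\bigr)\\
  &= 2 - s(m-1)^2\lambda\bigl(2 - \tfrac14\lambda(1+um^2)\bigr)\\
  &\leq 2 - s(m-1)^2\lambda\mu,
\end{split}
\]
where~$\mu \coloneqq 2-1/(4\gamma)$; the last step uses~$\lambda(1+um^2) \leq 1/\gamma$. Finally,~$\mu \geq 1$ and
\[
  \mu\kappa - \gamma = \frac{3n^2-2n-2}{2n(n-1)(7n+1)} > 0,
\]
so~$\lambda\mu \geq 1/(1+\kappa um^2)$. By~\eqref{eq:target},~$\alpha(n,t) \leq f(n,t)$, and~$\alpha(n,t)$ is an integer.
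\end{proof}


\subsection{Comparison with the limit}

Both upper bounds for~$\alpha(n,t)$ in Theorem~\ref{thm:main} are now proved, the dimension-free one by~\eqref{eq:free}. What remains is to compare the two formulas with each other. At~$n=3$ and~$t=-1$ they differ by less than~$0.004$, so some care with constants is needed, but the matter reduces to the discriminant of one quadratic.

\begin{proof}[Proof of Theorem~\ref{thm:main}, second inequality]
Assume~$u>0$ and put
\[
  h \coloneqq um,\qquad K \coloneqq (16u+9)Q,\qquad R \coloneqq 4P-K = (7n+1)(8h-4u+7) - 18hm.
\]
As~$f(n,t) = nP^2/(8(1+h)Q^2)$, the inequality~$f(n,t) \leq (16u+9)^2/(128u^2)$ is equivalent to~$h(K+R)^2 \leq (1+h)K^2$. With~$E \coloneqq 2K-(4h+1)R$,
\[
  4(1+h)K^2 - 4h(K+R)^2 = E^2 + R\bigl(R+(4h+2)E\bigr).
\]
Moreover, since~$m \leq n$ and~$u \leq 1$,
\[
  R - (4h+2)(9n+3) = h(20n-4-18m) + (7n+1)(7-4u) - 18n - 6 \geq 0.
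\]
Hence~$R>0$, and it suffices to show that~$E+9n+3 \geq 0$.

Substituting~$n=m/u$ gives
\[
  Q = 4m^3 - 2um^2 + 7m/u + 1,\qquad R = (56-18u)m^2 + (49/u-28+8u)m + 7 - 4u,
\]
and therefore
\[
\begin{split}
  \tfrac12(E+9n+3) = {}&(36-48u+36u^2)m^3 - (126-47u+48u^2)m^2\\
  &+ (43/u+126-18u+8u^2)m + 7+18u.
\end{split}
\]
Let~$w \coloneqq 1-u \in [0,1)$. Because~$1/u \geq 1+w+w^2$ and~$7+18u \geq 25u \geq 4um(5-m)$, this expression is at least~$m(Am^2-Bm+C)$, where
\[
  A \coloneqq 24-24w+36w^2,\quad B \coloneqq 131-53w+48w^2,\quad C \coloneqq 179+25w+51w^2.
\]
Now~$A>0$, and
\[
  4AC-B^2 = (23 - 898w + 12887w^2) + 3792w^3 + 5040w^4
\]
is positive because~$449^2 < 23 \cdot 12887$. Thus~$Am^2-Bm+C>0$, which completes the proof.
\end{proof}


\section{Sets attaining the bounds}%
\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:maximum}]
By~\eqref{eq:equal},~$N \coloneqq |S| \leq 2(n+1)$, and equality forces~$t=-1/n$. In that case~$\sigma N=2$, so equality holds throughout~\eqref{eq:lower} for~$a=b=1$. This means that~$F$ is diagonal and that~$F_{11} = \cdots = F_{nn}$. The entries~$F_{0i}$ with~$i \geq 1$ are the coordinates of~$\sqrt{sr}\sum_{x \in S} x$, where~$sr>0$, and the lower right~$n \times n$ block of~$F$ is~$r\sum_{x \in S} xx^\tp$. Hence~$S$ is a spherical $2$-design.
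\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The two values of~$t$ correspond to~$s=1/4$ and~$s=1/16$, where the first bound in~\eqref{eq:free} equals~$10$ and~$56$ respectively.

The lower bounds come from the standard spectral embedding of a graph. The Petersen graph and the Gewirtz graph are triangle-free regular graphs on~$N=10$ and~$N=56$ vertices, with spectra~$3^1\, 1^5\, (-2)^4$ and~$10^1\, 2^{35}\, (-4)^{20}$, exponents denoting multiplicities~\cite{BrouwerVanMaldeghem}. For either graph, let~$M$ be the adjacency matrix,~$k$ the degree, and~$-\tau$ the least eigenvalue. With the corresponding value of~$s$ one has~$sN = 1+k/\tau$. So, if~$J$ is the all-ones matrix, then
\[
  U \coloneqq (I + M/\tau - sJ)/r
\]
is positive semidefinite, of rank~$5$ and~$35$ respectively. Its diagonal entries equal~$1$, its other entries are less than~$1$, and its entries at pairs of distinct nonadjacent vertices equal~$-s/r=t$. Thus~$U$ is the Gram matrix of~$N$ distinct unit vectors in~$\R^5$ or~$\R^{35}$. They form a $t$-almost-equiangular set because the graph has no triangle.
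\end{proof}


\end{document}
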